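\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\def\R{\mathbb R}
\def\NN{\mathbb N}
\def\eps{\varepsilon}
\def\dert{\partial_t}
\def\HHH{{\mathrm H}}
\def\BBB{{\mathrm B}}
\def\WWW{{\mathrm W}}
\def\VVV{{\mathrm V}}
\def\DG{{\mathcal G}_k}
\def\Tsing{T_{\mathrm{sing}}}

\begin{document}

\title[Convergence of Singular Perturbations of Mean Curvature Flow]
{A Short Proof of the Convergence of Singular Perturbations of Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bellettini, Mantegazza and Novaga proved that De Giorgi's higher order
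regularizations of mean curvature flow converge smoothly to it before the first
singular time, in every dimension and codimension. We give a short proof, based on
one energy inequality for the normal displacement between the two flows.\\
The proof also shows that the error is $O(\eps)$ in every $C^j$ norm, and this
order is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mean curvature flow of a closed submanifold of the Euclidean space stays smooth
only for a finite time. Many weak formulations have been devised to continue it,
see for instance~\cite{AS,Bra,CGG,ES}. De Giorgi~\cite{DG} proposed to add to the
area a small multiple of a higher order energy, so that the gradient flow has no
singularities, and then to send the coefficient to zero. Eminenti and
Mantegazza~\cite{EM}, building on~\cite{Man}, showed that these regularized flows
exist for all times.\\
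The main theorem of Bellettini, Mantegazza and Novaga~\cite{BMN} says that they
converge to the mean curvature flow as long as the latter is smooth. The purpose of
this paper is to give a simpler proof of that theorem.

We first recall the setting.\\
Let $M$ be a compact $n$--dimensional manifold without boundary and let
$\psi:M\to\R^{n+m}$ be a smooth immersion, with volume measure $\mu$. Near a point
of $M$, let $d$ be the distance from an embedded piece of $\psi(M)$ around that
point, and let $A^k$ be the $k$--th differential in $\R^{n+m}$ of
$(|z|^2-d(z)^2)/2$. For $k\geq3$ and $\eps>0$, the gradient flow of
$$
\DG^\eps(\psi)=\int_M\bigl(1+\eps|A^k|^2\bigr)\,d\mu
$$
is the system of order $2k-2$
\begin{equation}\label{flow}
\frac{\partial\varphi^\eps}{\partial t}=\HHH+2k\eps\,\WWW\,,\qquad
\WWW=(-1)^k\bigl(\Delta^{k-2}\HHH\bigr)^\perp+\mathrm{LOT}\,.
\end{equation}
Here $\HHH$ is the mean curvature vector, $\Delta$ is the Laplacian of the induced
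metric, and $\mathrm{LOT}$ collects terms of lower order (see
Proposition~\ref{known}).

We prove the following statement. Its last sentence is~\cite[Theorem~1.1]{BMN}.

\begin{teo}\label{mainth}
Let $\varphi_0:M\to\R^{n+m}$ be a smooth immersion and let
$\varphi:M\times[0,\Tsing)\to\R^{n+m}$ be its mean curvature flow, where $\Tsing$
is the first singular time. Let $k>[n/2]+2$ and, for $\eps>0$, let
$\varphi^\eps:M\times[0,+\infty)\to\R^{n+m}$ be the gradient flow of $\DG^\eps$
starting from $\varphi_0$. For every $T\in(0,\Tsing)$ and $j\in\NN$ there are
$C,\eps_0>0$ such that
\begin{equation}\label{rate}
\|\varphi^\eps-\varphi\|_{C^j(M\times[0,T])}\leq C\eps
\qquad\text{for all $\eps\in(0,\eps_0]$.}
\end{equation}
In particular, $\varphi^\eps\to\varphi$ in
$C^\infty_{\mathrm{loc}}(M\times[0,\Tsing))$ as $\eps\to0$.
\end{teo}

\begin{es}
For plane curves and $k=3$ one has $|A^3|^2=3\kappa^2$, where $\kappa$ is the
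curvature. A circle of radius $a$ has energy $2\pi(a+3\eps/a)$, so the unit circle
evolves through circles whose radius satisfies
$$
(a_\eps^2)'=-2+6\eps\,a_\eps^{-2}\,,\qquad a_\eps(0)=1\,.
$$
If $\eps\leq1/3$, then $a_\eps\leq1$. Hence $a_\eps^2-a_0^2\geq6\eps t$ and
$a_\eps-a_0\geq3\eps t$ for $t<1/2$. The order $\eps$ in~\eqref{rate} is therefore
optimal, already for $j=0$.
\end{es}

The proof in~\cite{BMN} bounds the geometry of each $\varphi^\eps$ without
reference to $\varphi$. It computes the evolution of all the covariant derivatives
of the second fundamental form, and estimates the resulting polynomials by
Gagliardo--Nirenberg inequalities whose constants must be controlled along the
unknown flow. It then uses compactness, the uniqueness of the mean curvature flow
and an iteration over short time intervals. To our knowledge this has been the only
approach to the theorem. It is also followed in the recent work~\cite{BLNS} on
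curves with fixed endpoints, a case that we do not treat.

We estimate instead the difference between the two flows. Up to a
reparametrization, we write $\varphi^\eps$ as $\varphi+u$, with $u$ normal to
$\varphi$. Setting $p=k-1$ and $\Lambda=1-\Delta$, where now $\Delta$ is the
Laplacian of the \emph{limit} flow, we find that
$$
\dert u=\bigl(R_1[u]-\Lambda u\bigr)+2k\eps\bigl(R_p[u]-\Lambda^pu\bigr)+\eps f\,,
\qquad u(\cdot,0)=0\,,
$$
where $f$ is a fixed smooth map and the linearization of $R_q$ at zero has order
less than $2q$. The key observation is that, when $u$ is small in a Sobolev norm
$\|\cdot\|_s$, the scalar product of $u$ with \emph{each} of the two brackets is at
most $C\|u\|_s^2$. The two orders never have to be compared, so the perturbation
behaves like a regular one and Gronwall's lemma gives $\|u\|_s\leq C\eps$ on the
whole of $[0,T]$. An ordinary differential equation then restores the original
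parametrization. We need neither evolution equations for the curvature nor a
compactness argument, and no lemma of~\cite{BMN} is used.

The individual ingredients are classical. Normal graphs are the usual way to remove
the degeneracy of a geometric flow, see Huisken and Polden~\cite{HP}. Bai and
Li~\cite{BL} use the projection on the exact flow for the same purpose in the error
analysis of finite element schemes. Lemma~\ref{moser} is an elementary case of
Moser's composition estimates~\cite{Mos}. Sobolev estimates that are uniform in a
viscosity parameter appear in Kato~\cite{Kat}. Reaching the whole lifespan of a
smooth limit by means of an error estimate is familiar from the work of de~Mottoni
and Schatzman~\cite{dMS} on the Allen--Cahn equation, and from Yong's continuation
principle~\cite{Yon}. Our contribution is to show that these tools suffice for
Theorem~\ref{mainth}.

The paper is organized as follows. Section~\ref{secnot} fixes the notation and
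isolates the two properties of system~\eqref{flow} that we need. In
Section~\ref{secgraph} we derive the equation for $u$, and in Section~\ref{secest}
we estimate $u$. Theorem~\ref{mainth} is proved in Section~\ref{seclim}.

We point out that our constants depend on the smooth flow $\varphi$ on $[0,T]$.
The method therefore gives no information after $\Tsing$.

\section{Notation and Preliminaries}\label{secnot}

We fix a finite atlas of $M$ made of coordinate balls, each relatively compact in
a larger chart. The derivatives $\partial^\alpha$ and the norms of $C^j$ and
$W^{j,2}$ refer to this atlas and, unless time is explicitly included, to the space
variables only. Repeated indices are summed.

For an immersion $\psi$ we denote by $g_\psi$ the induced metric, by $\Delta_\psi$
its Laplacian, acting componentwise on maps $M\to\R^{n+m}$, and by $P_\psi$ the
orthogonal projection of $\R^{n+m}$ on the normal space. The second fundamental
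form and the mean curvature vector are
$$
\BBB_{ij}=P_\psi\,\partial^2_{ij}\psi\,,\qquad
\HHH[\psi]=g_\psi^{ij}\,P_\psi\,\partial^2_{ij}\psi\,.
$$

The next proposition recalls the facts that define the flows $\varphi^\eps$,
see~\cite[Theorems~4.5 and~5.9]{AM} and~\cite[Section~3]{EM}. They are also the
starting point of~\cite{BMN}, and they involve no estimate uniform in $\eps$.

\begin{prop}\label{known}
For $k\geq3$ the gradient flow of $\DG^\eps$ is system~\eqref{flow}, where
$\mathrm{LOT}$ is the normal part of a universal polynomial expression in
$\BBB,\nabla\BBB,\dots,\nabla^{2k-5}\BBB$, formed by contractions with the metric
and with the differential of the immersion. If $k>[n/2]+2$ and $\eps>0$, every
smooth initial immersion gives rise to a unique smooth solution, defined for all
$t\geq0$.
\end{prop}

We set $p=k-1\geq2$, $\VVV_1=\HHH$ and $\VVV_p=\WWW$, so that
$$
\dert\varphi=\VVV_1[\varphi]\,,\qquad
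\dert\varphi^\eps=\VVV_1[\varphi^\eps]+2k\eps\,\VVV_p[\varphi^\eps]\,.
$$
Throughout the paper, $q$ stands for either $1$ or $p$.

\begin{lemma}\label{structure}
For every immersion $\psi$ and every diffeomorphism $\chi$ of $M$,
\begin{equation}\label{invariance}
\VVV_q[\psi\circ\chi]=\VVV_q[\psi]\circ\chi\,.
\end{equation}
Moreover, in local coordinates,
\begin{equation}\label{leading}
\VVV_q[\psi]=(-1)^{q-1}g_\psi^{i_1j_1}\cdots g_\psi^{i_qj_q}\,
P_\psi\,\partial^{2q}_{i_1j_1\dots i_qj_q}\psi
+b_q(\partial\psi,\dots,\partial^{2q-1}\psi)\,,
\end{equation}
where $b_q$ is smooth on the set where $\partial\psi$ is injective.
\end{lemma}

\begin{proof}
Both operators are defined geometrically, which gives~\eqref{invariance}.
For $q=1$, formula~\eqref{leading} is the definition of $\HHH$.\\
For $q=p$, note that $g_\psi^{ij}$ and $P_\psi$ are smooth functions of
$\partial\psi$, while $\BBB$ and the Christoffel symbols are smooth functions of
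$\partial\psi$ and $\partial^2\psi$. Hence $\mathrm{LOT}$ involves at most
$2k-3=2p-1$ derivatives of $\psi$. When
$\Delta_\psi=g_\psi^{ij}(\partial^2_{ij}-\Gamma_{ij}^l\partial_l)$ is applied $p-1$
times to $\HHH[\psi]$, a derivative of order $2p$ appears only if $2p-2$
derivatives all fall on the factor $\partial^2_{ij}\psi$. Since
$(-1)^k=(-1)^{p-1}$, this gives the first term of~\eqref{leading}.
\end{proof}

From now on $T\in(0,\Tsing)$ is fixed and $\eps\leq1$. Constants may change from
line to line. They may depend on $\varphi|_{M\times[0,T]}$, on $k$ and on the
orders of differentiation involved, but never on $\eps$ or on the time interval
$[0,\tau]\subset[0,T]$ under consideration.

We write $g$, $\mu_t$ and $P$ for the metric, the measure and the normal projection
of $\varphi_t=\varphi(\cdot,t)$, and we set $\Lambda=1-\Delta_{\varphi_t}$. For
smooth $u,v:M\to\R^{n+m}$ and $s\in\NN$ we define
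$$
(u,v)_s=\int_M\langle\Lambda^su,v\rangle\,d\mu_t\,,\qquad
\|u\|_s^2=(u,u)_s\,,
$$
omitting the dependence on $t$. The metrics $g$ form a smooth family on the compact
interval $[0,T]$. By the standard elliptic estimates for the Laplacian and the
Sobolev embedding (see~\cite[Chapters~4 and~5]{Tay}), we have, uniformly in $t$,
\begin{equation}\label{sobolev}
C^{-1}\|u\|_{W^{s,2}}\leq\|u\|_s\leq C\|u\|_{W^{s,2}}\,,\qquad
\|u\|_{C^l}\leq C\|u\|_s\quad\text{if $s>l+n/2$.}
\end{equation}
Expanding in eigenfunctions of $\Lambda$ we get, for $s\geq q$ and $\eta>0$,
\begin{equation}\label{spectral}
|(u,v)_s|\leq\|u\|_{s+q}\|v\|_{s-q}\,,\qquad
\|u\|_{s+q-1}^2\leq\eta\|u\|_{s+q}^2+\eta^{1-q}\|u\|_s^2\,.
\end{equation}
The first inequality is Cauchy--Schwarz, and the second follows from
$\lambda^{q-1}\leq\eta\lambda^q+\eta^{1-q}$ for $\lambda\geq1$.\\
Finally, if $u$ depends smoothly on time and $s$ is even, then
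\begin{equation}\label{timeder}
\frac{d}{dt}\|u\|_s^2\leq2(u,\dert u)_s+C\|u\|_s^2\,.
\end{equation}
Indeed, $\|u\|_s^2=\int_M|\Lambda^{s/2}u|^2\,d\mu_t$, the time derivative of
$\Lambda^{s/2}$ is a linear operator of order at most $s$ with smooth coefficients,
and $|\dert\mu_t|\leq C\mu_t$.

\section{Evolving Normal Graphs}\label{secgraph}

We set $w=\varphi^\eps-\varphi$, so that $w(\cdot,0)=0$. As long as $w$ is small in
$C^1$, the regularized flow is a normal graph over the limit flow.

\begin{lemma}\label{graph}
There are $r>0$ and a smooth map
$\rho:M\times[0,T]\times\{z\in\R^{n+m}:|z|\leq r\}\to M$, both independent of
$\eps$, with $\rho(x,t,0)=x$ and the following property. Suppose that
$\tau\in(0,T]$ and
\begin{equation}\label{close}
\|w(\cdot,t)\|_{C^1}\leq r\qquad\text{for all $t\in[0,\tau]$.}
\end{equation}
Then $\chi_t(x)=\rho(x,t,w(x,t))$ is a diffeomorphism of $M$ for $t\in[0,\tau]$,
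and the smooth map $u$ defined on $M\times[0,\tau]$ by
\begin{equation}\label{defu}
\varphi^\eps_t=(\varphi_t+u_t)\circ\chi_t
\end{equation}
satisfies $Pu=u$ and $u(\cdot,0)=0$.
\end{lemma}

\begin{proof}
The vector $\varphi_t(x)+z-\varphi_t(y)$ is normal to $\varphi_t$ at $y$ if and
only if
$$
\bigl\langle\varphi_t(x)+z-\varphi_t(y),\partial_i\varphi_t(y)\bigr\rangle=0\,,
\qquad i=1,\dots,n\,.
$$
These equations hold for $y=x$ and $z=0$, where their Jacobian matrix with respect
to $y$ is $-g_{ij}$. By the implicit function theorem and the compactness of
$M\times[0,T]$, for $|z|\leq r$ with $r$ small they have a unique solution
$y=\rho(x,t,z)$ close to $x$, and $\rho$ is smooth. This argument is local on $M$,
so self--intersections play no role.\\
Under~\eqref{close}, the map $\chi_t$ is within $Cr$ of the identity in $C^1$.
Diffeomorphisms form an open subset of $C^1(M,M)$, see~\cite[Chapter~2]{Hir}, so
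$\chi_t$ is a diffeomorphism once $r$ is small enough. At $y=\chi_t(x)$ we have
$u_t(y)=\varphi_t(x)+w(x,t)-\varphi_t(y)$, which is normal by the definition of
$\rho$. At $t=0$ we have $w=0$ and $y=x$, hence $u=0$.
\end{proof}

In the equation for $u$ we only need to keep track of the leading linear terms.
The others are described by the following definition.

\begin{dfnz}\label{remainder}
A \emph{remainder of order $2q$} is a differential operator $R$, acting on maps
$u:M\to\R^{n+m}$ that are small in $C^{2q}$, which in each chart has the form
$$
R[u]=\Phi(x,t,Ju)\,,\qquad Ju=(\partial^\alpha u)_{|\alpha|\leq2q}\,.
$$
We require $\Phi(x,t,\zeta)$ to be smooth for $x$ in the closure of the chart,
$t\in[0,T]$ and $\zeta=(\zeta_\alpha)$ near $0$, and to vanish whenever
$\zeta_\alpha=0$ for all $|\alpha|<2q$.
\end{dfnz}

\begin{prop}\label{equation}
There are remainders $R_1$ and $R_p$, of orders $2$ and $2p$, a smooth map $f$ on
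$M\times[0,T]$ and a number $r_1>0$, all independent of $\eps$, such that the map
$u$ of Lemma~\ref{graph} satisfies
\begin{equation}\label{equ}
\dert u=\bigl(R_1[u]-\Lambda u\bigr)+2k\eps\bigl(R_p[u]-\Lambda^pu\bigr)+\eps f
\end{equation}
at every time at which $\|u\|_{C^{2p}}\leq r_1$.
\end{prop}

\begin{proof}
Let $\psi=\varphi+u$. If $\partial u$ is small, $\R^{n+m}$ is the direct sum of the
tangent space of $\psi$ and the normal space of $\varphi$ at the same point $x$.
Let $\Pi$ be the projection on the second summand along the first. It is a smooth
function of $(x,t,\partial u)$, it satisfies $\Pi P=P$, and it equals $P$ where
$\partial u=0$.

By~\eqref{defu} and~\eqref{invariance}, $\dert\psi$ differs from
$\VVV_1[\psi]+2k\eps\VVV_p[\psi]$ by a vector tangent to $\psi$, which is
annihilated by $\Pi$. Since $\dert\varphi=\VVV_1[\varphi]$, we obtain
$$
\Pi\,\dert u=\Pi\bigl(\VVV_1[\psi]-\VVV_1[\varphi]\bigr)+2k\eps\,\Pi\VVV_p[\psi]\,.
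$$
Differentiating $u=Pu$ in time and using $(I-\Pi)P=0$, we also obtain
$$
(I-\Pi)\,\dert u=(I-\Pi)(\dert P)u\,.
$$
As $u=Pu$, the sum of these two identities is~\eqref{equ}, with
$f=2kP\VVV_p[\varphi]$ and
\begin{align*}
R_1[u]=&\,\Pi\bigl(\VVV_1[\varphi+u]-\VVV_1[\varphi]\bigr)+\Lambda(Pu)
+(I-\Pi)(\dert P)u\,,\\
R_p[u]=&\,\Pi\bigl(\VVV_p[\varphi+u]-\VVV_p[\varphi]\bigr)+\Lambda^p(Pu)
+(\Pi-P)\VVV_p[\varphi]\,.
\end{align*}

These formulae define $R_q[u]$, for any small map $u$, normal or not, as a smooth
function of $(x,t,Ju)$. Suppose that all the derivatives of $u$ of order less than
$2q$, including $u$ itself, vanish at a point. At that point $\Pi=P_\psi=P$ and
$g_\psi=g$, and the last term of $R_q[u]$ is zero. By~\eqref{leading}, the first
two terms are respectively $(-1)^{q-1}$ and $(-1)^q$ times
$$
g^{i_1j_1}\cdots g^{i_qj_q}\,P\,\partial^{2q}_{i_1j_1\dots i_qj_q}u\,,
$$
so they cancel. Hence $R_q$ is a remainder of order $2q$.
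\end{proof}

\section{$\eps$--Independent Estimates}\label{secest}

The following lemma, in which $\eps$ does not appear, handles both brackets
in~\eqref{equ}.

\begin{lemma}\label{moser}
Let $R$ be a remainder of order $2q$ and let $s>3q+n$ be an integer. There are
$\delta,C>0$ such that, for all $t\in[0,T]$ and all smooth $u$ with
$\|u\|_s\leq\delta$,
\begin{equation}\label{dissip}
\bigl(u,R[u]-\Lambda^qu\bigr)_s\leq C\|u\|_s^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{tame}
\|R[u]\|_{s-q}\leq C\|u\|_s\|u\|_{s+q}+C\|u\|_{s+q-1}\,.
\end{equation}
Let $l=2q+[(s-q)/2]$. Since $s>l+n/2$, by~\eqref{sobolev} we can take $\delta$ so
small that $\|u\|_{C^l}\leq1$ and that $Ju$ stays in a fixed closed ball around $0$
on which $\Phi$ is smooth. Then every derivative of $\Phi$ is bounded at
$(x,t,Ju)$. By Definition~\ref{remainder}, the functions $\partial_x^\beta\Phi$,
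for all $\beta$, and $\partial_{\zeta_\alpha}\Phi$, for $|\alpha|=2q$, vanish at
$\zeta=0$. They are therefore bounded by $C|Ju|$.

Let $|\beta|\leq s-q$. By the chain rule, $\partial^\beta R[u]$ is the sum of
$(\partial_x^\beta\Phi)(x,t,Ju)$, whose $L^2$ norm is at most
$C\|u\|_{2q}\leq C\|u\|_{s+q-1}$, and of terms
$$
\bigl(\partial_x^\gamma\partial_{\zeta_{\alpha_1}}\cdots
\partial_{\zeta_{\alpha_h}}\Phi\bigr)(x,t,Ju)\,
\bigl[\partial^{\alpha_1+\beta_1}u,\dots,\partial^{\alpha_h+\beta_h}u\bigr]
$$
with $h\geq1$, $|\alpha_i|\leq2q$, $|\beta_1|\geq\dots\geq|\beta_h|\geq1$ and
$\gamma+\beta_1+\dots+\beta_h=\beta$. For $i\geq2$ we have
$|\beta_i|\leq(s-q)/2$, so the $i$--th factor is bounded by $\|u\|_{C^l}\leq1$. The
first factor is a derivative of $u$ of order at most $s+q$, and there are two
cases.
\begin{itemize}
\item If its order is less than $s+q$, the $L^2$ norm of the term is at most
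$C\|u\|_{s+q-1}$.
\item If its order is $s+q$, then $h=1$, $\gamma=0$ and $|\alpha_1|=2q$. The
coefficient is then bounded by $C|Ju|\leq C\|u\|_s$, and the $L^2$ norm of the term
is at most $C\|u\|_s\|u\|_{s+q}$.
\end{itemize}
This proves~\eqref{tame}.

Now~\eqref{tame}, the first inequality in~\eqref{spectral} and Young's inequality
give
$$
(u,R[u])_s\leq\Bigl(C\delta+\frac12\Bigr)\|u\|_{s+q}^2+C\|u\|_{s+q-1}^2\,.
$$
We decrease $\delta$ so that $C\delta\leq1/4$, and we apply the second inequality
in~\eqref{spectral} with $C\eta=1/4$. The right hand side is then at most
$\|u\|_{s+q}^2+C\|u\|_s^2$. Since $(u,\Lambda^qu)_s=\|u\|_{s+q}^2$, we
get~\eqref{dissip}.
\end{proof}

\begin{prop}\label{estu}
For every $j\in\NN$ there are $C,\eps_0>0$ such that, if $\eps\leq\eps_0$
and~\eqref{close} holds, then $\|u(\cdot,t)\|_{C^j}\leq C\eps$ for all
$t\in[0,\tau]$.
\end{prop}

\begin{proof}
Fix an even integer $s>3p+n+j$. Choose $\delta>0$ such that Lemma~\ref{moser}
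applies to both $R_1$ and $R_p$, and such that $\|u\|_s\leq\delta$ implies
$\|u\|_{C^{2p}}\leq r_1$. On any interval $[0,t_1]\subset[0,\tau]$ on which
$\|u\|_s\leq\delta$, formulae~\eqref{timeder}, \eqref{equ} and~\eqref{dissip} give
$$
\frac{d}{dt}\|u\|_s^2\leq C(1+2k\eps)\|u\|_s^2+2\eps\|u\|_s\|f\|_s
\leq C\|u\|_s^2+C\eps^2\,.
$$
As $u(\cdot,0)=0$, Gronwall's lemma yields $\|u\|_s\leq K\eps$ on $[0,t_1]$, with
$K$ independent of $\eps$, $t_1$ and $\tau$. If $K\eps<\delta$, there can be no
first time at which the continuous function $t\mapsto\|u\|_s$ reaches $\delta$.
Hence $\|u\|_s\leq K\eps$ on all of $[0,\tau]$, and we conclude by~\eqref{sobolev}.
\end{proof}

\section{Convergence to the Mean Curvature Flow}\label{seclim}

It remains to pass from $u$ to $w=\varphi^\eps-\varphi$ and to remove
assumption~\eqref{close}. The first step is easy because, once $u$ is given, $w$
solves an ordinary differential equation at each point of $M$.

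\begin{lemma}\label{estw}
For every $j\in\NN$ there are $C,\eps_0>0$ such that, if $\eps\leq\eps_0$
and~\eqref{close} holds, then $\|w(\cdot,t)\|_{C^j}\leq C\eps$ for all
$t\in[0,\tau]$.
\end{lemma}

\begin{proof}
Let $Y=\VVV_1[\varphi+u]+2k\eps\VVV_p[\varphi+u]$. By~\eqref{leading} and
Proposition~\ref{estu}, applied with $j+1+2p$ derivatives, for small $\eps$ we have
\begin{equation}\label{estY}
\|Y-\HHH[\varphi]\|_{C^{j+1}}\leq C\eps\qquad\text{on $[0,\tau]$.}
\end{equation}
By~\eqref{defu} and~\eqref{invariance},
$\dert\varphi^\eps(x,t)=Y(\chi_t(x),t)$. Recalling the definition of $\chi_t$, we
can write this as
$$
\dert w=F(x,t,w)\,,\qquad F(x,t,z)=Y\bigl(\rho(x,t,z),t\bigr)-\HHH[\varphi](x,t)\,.
$$
By~\eqref{estY}, the derivatives of $F$ in $(x,z)$ up to the order $j+1$ are
bounded independently of $\eps$, and $F(\cdot,t,0)=Y-\HHH[\varphi]$ is $O(\eps)$ in
$C^j$. Therefore
$$
|\partial_x^\alpha F(x,t,z)|\leq C(\eps+|z|)\qquad
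\text{for $|\alpha|\leq j$ and $|z|\leq r$.}
$$
We claim that, for $|\alpha|\leq j$,
\begin{equation}\label{ode}
|\dert\partial^\alpha w|\leq C\bigl(\eps+|\partial^\alpha w|\bigr)\,.
\end{equation}
Since $w(\cdot,0)=0$, this implies $|\partial^\alpha w|\leq C\eps$ by Gronwall's
lemma. We argue by induction on $|\alpha|$, the case $\alpha=0$ being already
proved. For $|\alpha|\geq1$, the chain rule expresses $\dert\partial^\alpha w$ as
the sum of $(\partial_x^\alpha F)(x,t,w)$, of
$(\partial_zF)(x,t,w)\,\partial^\alpha w$, and of nonempty products, with bounded
coefficients, of derivatives of $w$ of order less than $|\alpha|$. By the inductive
hypothesis, the first term and these products are $O(\eps)$, which
gives~\eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let $C$ and $\eps_0$ be given by Lemma~\ref{estw} with $j=1$, and let
$\eps\leq\eps_0$ satisfy $C\eps<r$. The function $t\mapsto\|w(\cdot,t)\|_{C^1}$ is
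continuous and vanishes at $t=0$. If it reached the value $r$ at a first time
$\tau\leq T$, then~\eqref{close} would hold and the lemma would give
$\|w(\cdot,\tau)\|_{C^1}\leq C\eps<r$, a contradiction. Hence~\eqref{close} holds
with $\tau=T$. By Lemma~\ref{estw} again, every space derivative of
$\varphi^\eps-\varphi$ is $O(\eps)$ as $\eps\to0$, uniformly on $M\times[0,T]$.

Finally, differentiating~\eqref{flow} repeatedly, we can write each mixed
derivative $\dert^l\partial^\alpha\varphi^\eps$, with $l\geq1$, as a function of
$\eps$ and of finitely many space derivatives of $\varphi^\eps$. This function is
smooth wherever the differential of the map is injective. Evaluated at $\eps=0$ and
at the derivatives of $\varphi$, it gives $\dert^l\partial^\alpha\varphi$. By the
mean value theorem, $\dert^l\partial^\alpha(\varphi^\eps-\varphi)$ is also
$O(\eps)$ on $M\times[0,T]$, and~\eqref{rate} follows.
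\end{proof}

\begin{rem}
The hypothesis $k>[n/2]+2$ was used only to know that $\varphi^\eps$ exists on
$[0,T]$, and the operator $\WWW$ entered only through Lemma~\ref{structure}. Thus
\eqref{rate} holds for every perturbation of the mean curvature flow by an operator
satisfying~\eqref{invariance} and~\eqref{leading}, variational or not, whenever the
perturbed flows are smooth on $[0,T]$.
\end{rem}

\end{document}
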